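\documentclass[a4paper, 11pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\newcommand{\Qbar}{\bar{\mathbb{Q}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Reducing the abelian Zilber-Pink conjecture to $\Qbar$]{A short reduction of the abelian Zilber-Pink conjecture to the algebraic numbers}
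\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barroero and Dill showed that an abelian variety in characteristic $0$ inherits the Zilber-Pink conjecture from its trace over $\Qbar$, with the same bounds on dimension and defect. We give a short proof of their theorem. It uses no Shimura varieties, o-minimality, or Hodge theory, and it quotes no theorem on functional transcendence. Their place is taken by a computation with differential forms and the Lang-N\'eron theorem.
\end{abstract}

\maketitle

\section{Introduction}

All fields in this article have characteristic $0$. Varieties are irreducible, subvarieties are closed, and topological terms refer to the Zariski topology unless they are applied to sets of complex points. A field in a subscript indicates extension of scalars.

Let $A$ be an abelian variety over an algebraically closed field $K$. The translates of its abelian subvarieties by torsion points are called special. The Zilber-Pink conjecture describes how a subvariety of $A$ can meet special subvarieties in excess dimension. It goes back to work of Bombieri, Masser and Zannier \cite{BMZ99}, Zilber \cite{Zilber}, and Pink \cite{Pink}. We use the formulation of Habegger and Pila \cite{HP}.

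\begin{defn}
For a subvariety $W$ of $A$, write $\langle W\rangle$ for the smallest special subvariety that contains it and $\delta(W)=\dim\langle W\rangle-\dim W$ for its defect. Given a subvariety $V\supset W$, we call $W$ optimal for $V$ if the only subvariety $U$ with $W\subset U\subset V$ and $\delta(U)\leq\delta(W)$ is $W$ itself.
\end{defn}

\begin{conj}\label{conj:zp}
For every subvariety $V$ of $A$ and every integer $d\geq0$, only finitely many subvarieties of defect at most $d$ are optimal for $V$.
\end{conj}

The $K/\Qbar$-trace of $A$ is an abelian variety $T$ over $\Qbar$ with a homomorphism $T_K\to A$ that is universal among homomorphisms to $A$ from abelian varieties defined over $\Qbar$; see Section 6 of \cite{Conrad}. This homomorphism is a closed embedding, so we regard $T_K$ as an abelian subvariety of $A$. Our aim is a new proof of the following result, which is Theorem 1.5 in \cite{BD}.

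\begin{thm}[Barroero-Dill]\label{thm:main}
Let $A$ be an abelian variety over an algebraically closed field $K$, let $T$ be its $K/\Qbar$-trace, and let $m,d\geq0$ be integers. Suppose that each subvariety of $T$ (over $\Qbar$) of dimension at most $m$ has only finitely many optimal subvarieties of defect at most $d$. Then the same is true of each subvariety of $A$ of dimension at most $m$.
\end{thm}

The corresponding reduction for tori is due to Bombieri, Masser and Zannier \cite{BMZ08}. A proof of Conjecture \ref{conj:zp} over $\Qbar$ has recently been announced by OpenAI \cite{OpenAI}. We do not use it, but Theorem \ref{thm:main} is what carries it over to arbitrary $K$.

Barroero and Dill place $A$ in the universal family of abelian varieties and apply a finiteness theorem of Gao \cite{Gao}, which rests on the mixed Ax-Schanuel theorem and hence on o-minimality. They then enlarge the ground field, one transcendental element at a time, using a structure theorem of R\'emond \cite{Remond}. This second step was axiomatized in \cite{BD2}. Dill and Ottolini \cite{DO} have extended the strategy to semiabelian varieties by means of Ax-Schanuel for variations of mixed Hodge structures. Differential methods were applied to related questions by Pila and Scanlon \cite{PS}, who take Ax-Schanuel theorems as input, and by Baldi and Urbanik \cite{BU}. The latter obtain finiteness statements like Gao's without o-minimality, from Hodge theory and the Ax-Schanuel theorem for principal bundles in \cite{BCFN}.

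We instead give a direct proof of the following structure theorem. It is a variant of Theorem 3.1 in \cite{BD} that holds over every $K$, so no induction on $\dim A$ or on the transcendence degree of $K$ is needed afterwards.

\begin{thm}\label{thm:structure}
For every subvariety $V$ of $A$ there is a finite set $\Phi\subset\End(A)$ with the following property: if $W$ is optimal for $V$, then for some $\varphi\in\Phi$,
\begin{equation}\label{eq:adapted}
\varphi(W)\text{ is a point of }T(\Qbar)\qquad\text{and}\qquad W+(\ker\varphi)^0\subset\langle W\rangle.
\end{equation}
\end{thm}

The proof has two steps. Given a sequence of optimal subvarieties $W_i$, we first use an ultrapower to enclose them in the members of an algebraic family over $\Qbar$, chosen as small as possible. A computation with differential forms (Proposition \ref{prop:inequality}) shows that this does not increase their defect. By optimality, the $W_i$ are themselves members of the family. Second, by the Lang-N\'eron theorem, the first condition in \eqref{eq:adapted} says that a certain point is infinitely divisible. Divisibility is a property of covering spaces, so it is generically constant in a family, and one $\varphi$ serves infinitely many $W_i$. Apart from basic algebraic geometry and the basic theory of abelian varieties, we use only Theorems \ref{thm:LN}, \ref{thm:verdier}, and \ref{thm:CL} below.

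Several ideas are borrowed. The computation is modeled on the one of Ax \cite{Ax}, which Kirby \cite{Kirby} carried out for constant semiabelian varieties. Uniformity is drawn from it by logical compactness in \cite{Zilber} and \cite{Kirby}, and ultrapowers are used to prove boundedness in \cite{vdDS}. The use of the universal vector extension for non-constant abelian varieties follows Buium \cite{Buium} and Bertrand and Pillay \cite{BP}. Controlling specialization through division points is an idea of N\'eron \cite{Neron}; see \cite{KL} for a geometric specialization theorem. Finally, the comparison of defects in Section \ref{sec:proof} is that of Lemma 2.6 in \cite{BD}. The observation that lets Ax's computation go through for non-constant $A$ is the elementary Lemma \ref{lem:descent}.

\section{Preliminaries}

From now on we write $k=\Qbar$, and we fix an embedding of $k$ into $\C$.

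\subsection{Standard facts}

The group $\End(A)$ is finitely generated and the algebra $\End(A)\otimes\mathbb{Q}$ is semisimple. Each abelian subvariety of $A$ is the image of an endomorphism and also the identity component of the kernel of an endomorphism (Section 19 of \cite{Mumford}). By Chow's rigidity theorem, an extension of algebraically closed fields creates no new homomorphisms of abelian varieties (Section 3 of \cite{Conrad}). It therefore creates no new special subvarieties and changes neither defects nor the trace.

\begin{thm}[Lang-N\'eron; Theorem 2.1 in \cite{Conrad}]\label{thm:LN}
Let $A'$ be an abelian variety over a finitely generated extension $K'$ of $k$, with $K'/k$-trace $T'$. The quotient of $A'(K')$ by the image of $T'(k)$ is finitely generated.
\end{thm}

\begin{thm}[Generic topological triviality; Corollaire 5.1 in \cite{Verdier}]\label{thm:verdier}
If $X\to P$ is a morphism of complex varieties, then $X(\C)\to P(\C)$ is a locally trivial topological fibration over some dense Zariski open subset of $P$.
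\end{thm}

\subsection{Derivations and ultrapowers}

A subvariety $W$ that is optimal for $V$ is an irreducible component of $V\cap\langle W\rangle$. It is therefore defined, and optimal, over any algebraically closed field of definition of $A$ and $V$. To prove Theorem \ref{thm:structure} we may thus assume that $K$ has a finite transcendence basis $s_1,\dots,s_r$ over $k$. We do so until the end of Section \ref{sec:families}.

Put $n=r+\dim A$ and let $F$ be an algebraic closure of $K(s_{r+1},\dots,s_n)$, where the new $s_j$ are indeterminates. Every subvariety of $A$ has a generic point in $A(F)$. The derivations $\partial_j=\partial/\partial s_j$ of $F$ preserve $K$. Their common kernel is $k$, and the common kernel of those with $j>r$ is $K$.

Fix a non-principal ultrafilter on $\mathbb{N}$. ``Almost all $i$'' will mean all $i$ in some member of it. Let $\bF$ be the ultrapower of $F$, that is, the field of sequences in $F$ up to equality for almost all $i$, and let $\bk\subset\bF$ be the ultrapower of $k$. Both fields are algebraically closed, and $F$ embeds into $\bF$ via constant sequences. An $\bF$-point of a variety over $F$ is represented by a sequence of $F$-points. Likewise, a subspace of $\bF^a$ is represented by a sequence of subspaces of $F^a$, compatibly with dimensions, sums, and intersections. We set
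\[
L=\text{the algebraic closure of the compositum }K\bk\text{ in }\bF.
\]
The $\partial_j$ act termwise on $\bF$ and vanish on $\bk$. Hence they preserve $L$, and they vanish on $L$ for $j>r$. Moreover, $s_1,\dots,s_r$ is a transcendence basis of $L$ over $\bk$.

\begin{defn}
A differential module is a finite-dimensional $K$-vector space $M$ with additive maps $\nabla_1,\dots,\nabla_r\colon M\to M$ such that $\nabla_j(av)=\partial_j(a)v+a\nabla_jv$ for $a\in K$ and $v\in M$. We put $\nabla_j=0$ on $M$ for $r<j\leq n$ and extend all $\nabla_j$ to $M_\bF$ by the same rule. A subspace is called stable if all $\nabla_j$ preserve it.
\end{defn}

\begin{lem}\label{lem:descent}
If $M$ is a differential module, then every stable subspace of $M_\bF$ is defined over $L$.
\end{lem}

\begin{proof}
Replacing $M$ by an exterior power, we may assume that the subspace is a line. Choose a generator $v=(v_i)$ that has a coordinate equal to $1$ in some basis of $M$. For $j>r$, this coordinate of $\nabla_jv\in\bF v$ vanishes, so $\nabla_jv=0$. Therefore almost all $v_i$ lie in $M$, and they span stable lines of $M$.

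Let $b_1,\dots,b_\ell$ be a maximal linearly independent family of vectors in $M$ that each span a stable line, say $\nabla_jb_a=c_{ja}b_a$. Then $v_i=\sum_au_{ai}b_a$ with $u_{ai}\in K$ for almost all $i$. After renumbering the $b_a$ and rescaling the $v_i$, we have $u_{1i}=1$ for almost all $i$. This forces $\nabla_jv_i=c_{j1}v_i$, that is,
\[
\partial_ju_{ai}=(c_{j1}-c_{ja})u_{ai}\qquad(1\leq j\leq r).
\]
For fixed $a$, this system does not depend on $i$, and the ratio of any two non-zero solutions in $K$ lies in $k$. So $(u_{ai})_i$ is the product of an element of $K$ and an element of $\bk$, and $v\in M_L$.
\end{proof}

\subsection{The universal vector extension}

Let $\pi\colon G\to A$ be the universal extension of $A$ by a vector group \cite{MM}. It is a connected commutative algebraic group over $K$. Each $\varphi\in\End(A)$ lifts uniquely to an endomorphism $\tilde\varphi$ of $G$, and $\varphi\mapsto\tilde\varphi$ is a ring homomorphism.

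\begin{thm}[Coleman, Laumon; Corollary 2.7 in \cite{Coleman}]\label{thm:CL}
We have $H^0(G,\mathcal{O}_G)=K$ and $H^1(G,\mathcal{O}_G)=0$.
\end{thm}

We consider differential forms over $k$ rather than over $K$. Let $M$ be the space of those that vanish along the zero section:
\[
M=\ker\bigl(0^*\colon H^0(G,\Omega^1_{G/k})\to\Omega^1_{K/k}\bigr).
\]
The next lemma is the description of the Gauss-Manin connection given by Fonseca and Matthes \cite{FM}. We recall its proof.

\begin{lem}\label{lem:GM}
The space $M$ maps isomorphically onto the space of invariant forms in $H^0(G,\Omega^1_{G/K})$. It has a unique structure of differential module such that
\begin{equation}\label{eq:GM}
\dd\eta=\sum_{j=1}^r\dd s_j\wedge\nabla_j\eta\qquad(\eta\in M).
\end{equation}
For each $\varphi\in\End(A)$, the space $\tilde\varphi^*M$ is a stable subspace of $M$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:CL}, all global sections of $\Omega^1_{G/K}$ are invariant and the sequence
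\[
0\to\Omega^1_{K/k}\to H^0(G,\Omega^1_{G/k})\to H^0(G,\Omega^1_{G/K})\to0
\]
is exact. It is split by $0^*$, which proves the first claim. A basis $(\eta_a)$ of $M$ together with $\dd s_1,\dots,\dd s_r$ then trivializes $\Omega^1_{G/k}$. So $\dd\eta$ is a unique $K$-linear combination of forms of the three types $\eta_a\wedge\eta_b$, $\dd s_j\wedge\dd s_l$, and $\dd s_j\wedge\eta_a$. The first type does not occur because invariant forms on a commutative group are closed. The second does not occur because $0^*\dd\eta=0$. This gives \eqref{eq:GM}, and the Leibniz rule for $\nabla_j$ follows from that for $\dd$. Finally, $\tilde\varphi^*$ preserves $M$, fixes the $\dd s_j$, and commutes with $\dd$, so it commutes with the $\nabla_j$.
\end{proof}

\begin{lem}\label{lem:lift}
Let $B$ be an abelian subvariety and $q$ a torsion point of $A$, and let $w\in q+B(F)$. There are $\varphi\in\End(A)$ and $x\in G(F)$ such that $(\ker\varphi)^0=B$, $\pi(x)=w$, and $\tilde\varphi(x)=0$.
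\end{lem}

\begin{proof}
Choose $\alpha,\varphi\in\End(A)$ with $\alpha(A)=B=(\ker\varphi)^0$ and write $w=q+\alpha(\pi(u))$ with $u\in G(F)$. Since $\ker\pi$ is divisible, $q$ lifts to a torsion point $\tilde q$ of $G$. Take $x=\tilde q+\tilde\alpha(u)$ and multiply $\varphi$ by the order of $\tilde q$.
\end{proof}

\section{A dimension inequality}\label{sec:inequality}

Let $(W_i)$ be any sequence of subvarieties of $A$. Let $B_i$ be the abelian subvariety of which $\langle W_i\rangle$ is a translate. Choose generic points $w_i\in A(F)$ of the $W_i$, put $w=(w_i)\in A(\bF)$, and let $Z$ be the smallest subvariety of $A_L$ that contains $w$. For large $\ell$, the image of
\begin{equation}\label{eq:sum}
Z^{2\ell}\to A_L,\qquad(z_1,\dots,z_{2\ell})\mapsto z_1-z_2+\dots+z_{2\ell-1}-z_{2\ell},
\end{equation}
is the abelian subvariety generated by $Z-Z$. By rigidity it equals $H_L$ for an abelian subvariety $H$ of $A$.

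\begin{prop}\label{prop:inequality}
For almost all $i$, we have $\dim(B_i+H)-\dim Z\leq\delta(W_i)$.
\end{prop}

\begin{proof}
Lemma \ref{lem:lift}, applied to $w_i$ and $B_i$, provides $\varphi_i$ and $x_i$. Put $x=(x_i)\in G(\bF)$ and let $N\subset M_\bF$ be the subspace represented by the $(\tilde\varphi_i^*M)_F$. It is stable, hence defined over $L$ by Lemma \ref{lem:descent}.

Pull-back along $x$ extends to an $\bF$-linear map $x^*\colon M_\bF\to\Omega^1_{\bF/k}$. Let $\theta$ be its composite with the projection to $\Omega^1_{\bF/L}$. We first show that $N\cap\ker\theta$ is defined over $L$.

Let $\iota_j$ denote contraction with $\partial_j$. The map $\iota_jx^*\colon M_\bF\to\bF$ can be computed termwise, since it sends a form given locally by $\sum f_a\,\dd g_a$ to $\sum f_a(x)\partial_j(g_a(x))$. As $\tilde\varphi_i(x_i)=0$, the definition of $M$ gives $x_i^*\tilde\varphi_i^*M=0$. Therefore
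\begin{equation}\label{eq:vanish}
\iota_jx^*\eta=0\qquad(\eta\in N,\ 1\leq j\leq n).
\end{equation}
The Lie derivative $D_j=\iota_j\dd+\dd\iota_j$ on $\Omega^1_{\bF/k}$ satisfies $D_j(a\,\dd b)=\partial_j(a)\,\dd b+a\,\dd(\partial_jb)$. It descends to $\Omega^1_{\bF/L}$ because $\partial_j$ preserves $L$. In this quotient $\dd s_1,\dots,\dd s_r$ vanish, so \eqref{eq:GM} yields
\[
D_j\theta(\eta)=\theta(\nabla_j\eta)+\dd(\iota_jx^*\eta)\qquad(1\leq j\leq n)
\]
for $\eta\in M$. This identity extends to $\eta\in M_L$, since $\dd\colon\bF\to\Omega^1_{\bF/L}$ is $L$-linear. By \eqref{eq:vanish}, we get $D_j\theta=\theta\nabla_j$ on $N\cap M_L$. This space spans $N$, so the same equality holds on $N$ by the Leibniz rule. Thus $N\cap\ker\theta$ is stable, and it is defined over $L$ by Lemma \ref{lem:descent}.

Now let $E=H^0(A,\Omega^1_{A/K})$, which we embed into $M$ by $\pi^*$ and Lemma \ref{lem:GM}. On $E_\bF$, the map $\theta$ is pull-back along $w$. Consider the following subspaces of $E_\bF$:
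\begin{itemize}
\item $E_Z=E_\bF\cap\ker\theta$;
\item $E_W$, represented by the kernels of $w_i^*\colon E_F\to\Omega^1_{F/K}$;
\item $E_B$, represented by the annihilators $(\varphi_i^*E)_F$ of $\Lie B_i$;
\item $E_H$, the annihilator of $\Lie H$.
\end{itemize}
Since $E$ generates $\Omega^1_{A/K}$, the codimension of $E_Z$ is the transcendence degree of $L(w)$ over $L$, which is $\dim Z$. For almost all $i$, the codimensions of $E_W$, $E_B$, and $E_B\cap E_H$ are likewise $\dim W_i$, $\dim B_i$, and $\dim(B_i+H)$. We claim that
\begin{equation}\label{eq:inclusions}
E_Z+E_B\subset E_W\qquad\text{and}\qquad E_Z\cap E_B\subset E_H.
\end{equation}

We have $E_B\subset E_W$ because $\varphi_i(w_i)=0$. Let $\omega=(\omega_i)\in E_Z$. For $j>r$, the derivation $\partial_j$ vanishes on $L$, so we can contract $\theta(\omega)=0$ with it. This gives $\iota_jw_i^*\omega_i=0$ for almost all $i$. These $\partial_j$ span the $K$-derivations of $F$, so $\omega\in E_W$.

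For the second inclusion, note that $E_B\subset N$. Hence $E_Z\cap E_B$ lies in $E_\bF\cap(N\cap\ker\theta)$, which is defined over $L$. So it suffices to show that every $\omega\in E_L$ with $\theta(\omega)=0$ lies in $E_H$. Such a form restricts to zero on the smooth locus of $Z$. Its pull-back under \eqref{eq:sum} is the alternating sum of its pull-backs under the projections, and so vanishes generically. In characteristic $0$, this implies that $\omega$ restricts to zero on the image $H_L$.

This proves \eqref{eq:inclusions}. For almost all $i$, we conclude that
\begin{align*}
\dim Z+\dim B_i&=\codim(E_Z+E_B)+\codim(E_Z\cap E_B)\\
&\geq\dim W_i+\dim(B_i+H).\qedhere
\end{align*}
\end{proof}

\section{Optimal subvarieties in families}\label{sec:families}

Fix a subvariety $V$ of $A$. Choose a finite extension $K_0\subset K$ of $k(s_1,\dots,s_r)$ over which $A$, $V$, the embedding of $T$, and all endomorphisms of $A$ are defined. Choose a $k$-variety $S$ with function field $K_0$ such that $A$ and its endomorphisms extend to an abelian scheme $\cA\to S$, and let $\cV$ be the closure of the image of $V$ in $\cA$.

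Let $(W_i)$ be a sequence of subvarieties that are optimal for $V$, and keep the notation of Section \ref{sec:inequality}. The closure $\cW_i$ of the image of $w_i$ in $\cA$ is a $k$-variety of dimension $r+\dim W_i$ with function field $K_0(w_i)$.

\begin{prop}\label{prop:family}
There are a $k$-variety $P$, a subvariety $\cX\subset\cA\times_kP$ dominating $P$, and points $t_i\in P(k)$ such that $\cW_i=\cX_{t_i}$ for almost all $i$. Moreover, each dense open subset of $P$ contains almost all $t_i$.
\end{prop}

\begin{proof}
Let $X\subset\cV_\bk$ be the smallest subvariety over $\bk$ that contains $w$, and choose $\psi\in\End(A)$ with $(\ker\psi)^0=H$. Then $\psi(Z)$ is a point, so $\psi(w)\in A(L)$. Since $L$ is algebraic over $K_0\bk$ and has transcendence degree $r$ over $\bk$, we have
\[
\dim X=r+\dim Z\qquad\text{and}\qquad\dim\psi(X)=r.
\]
Spread $X$ out to a subvariety $\cX\subset\cV\times_kP$, where $P=\Spec\Lambda$ for a finitely generated $k$-subalgebra $\Lambda\subset\bk$. After localizing $\Lambda$, each fiber $\cX_t$ with $t\in P(k)$ is a variety of dimension $r+\dim Z$ with $\dim\psi(\cX_t)=r$. The inclusion $\Lambda\subset\bk$ is a $\bk$-point of $P$, which we represent by a sequence $t_i\in P(k)$. A non-zero element of $\Lambda$ is non-zero at almost all $t_i$, which gives the last assertion. As $w$ lies on $X$, we have $\cW_i\subset\cX_{t_i}$ for almost all $i$.

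For such $i$, let $U_i$ be an irreducible component of $\cX_{t_i}\times_S\Spec K$ that contains $W_i$. Then $U_i\subset V$, $\dim U_i=\dim Z$, and $\psi(U_i)$ is a point. So $U_i$ lies in the special subvariety $\langle W_i\rangle+H$. For almost all $i$, Proposition \ref{prop:inequality} now gives
\[
\delta(U_i)\leq\dim(B_i+H)-\dim Z\leq\delta(W_i).
\]
Optimality forces $U_i=W_i$. Thus $\cW_i$ and $\cX_{t_i}$ have the same dimension and are equal.
\end{proof}

\begin{prop}\label{prop:ideal}
The set $I_i=\{\varphi\in\End(A):\varphi(w_i)\in T(k)\}$ is the same for almost all $i$.
\end{prop}

\begin{proof}
Put $\Gamma_i=A(K_0(w_i))$; this group contains $T(k)$. Let $T'$ be the $K_0(w_i)/k$-trace of $A$. By rigidity, $T'_F\to A_F$ is defined over $K$, so it factors through a homomorphism $T'\to T$ over $k$. Hence $\Gamma_i/T(k)$ is finitely generated by Theorem \ref{thm:LN}. As $T(k)$ is divisible, it follows that
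\begin{equation}\label{eq:divisible}
T(k)=\bigcap_{\ell\geq1}\ell\,\Gamma_i.
\end{equation}

Take $\cX\to P$ as in Proposition \ref{prop:family} and let $\cX^\circ\subset\cX$ be the dense open subset on which this morphism is smooth. By Theorem \ref{thm:verdier}, there is a smooth dense open subset $P'\subset P_\C$ over which $\cX^\circ(\C)$ is a locally trivial fibration with non-empty fibers. The $k$-points of $P$ outside $P'$ are not dense in $P$. So for almost all $i$ we have $t_i\in P'(\C)$ and $\cX^\circ_{t_i}$ is a smooth dense open subset of $\cW_i$. We show that $I_i$ is the same for all these $i$.

Fix $\varphi\in\End(A)$ and $\ell\geq1$. Let $\cY\to\cX^\circ$ be the finite \'etale cover obtained by pulling back $[\ell]\colon\cA\to\cA$ along $(a,t)\mapsto\varphi(a)$. Then $\varphi(w_i)\in\ell\,\Gamma_i$ if and only if $\cY_{t_i}$ has an irreducible component of degree $1$ over $\cX^\circ_{t_i}$. Since $\cY_{t_i}$ is smooth and $k$ is algebraically closed, its irreducible components correspond to the connected components of $\cY_{t_i}(\C)$. The condition therefore says that the covering space $\cY_t(\C)\to\cX_t^\circ(\C)$ has a continuous section for $t=t_i$.

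Locally over $P'(\C)$, the space $\cX^\circ(\C)$ is the product of a fiber and a ball, so the existence of such a section is locally constant in $t$. As $P'(\C)$ is connected, the condition $\varphi(w_i)\in\ell\,\Gamma_i$ does not depend on $i$. We conclude by \eqref{eq:divisible}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Suppose that no finite set $\Phi$ works. Enumerate $\End(A)$ and choose, for each $i$, an optimal $W_i$ for which none of the first $i$ endomorphisms satisfies \eqref{eq:adapted}. By Proposition \ref{prop:ideal}, infinitely many $I_i$ are equal to the same set $I$. Endomorphisms of $A$ preserve $T(k)$ by the universal property of the trace, so $I$ is a left ideal. By semisimplicity, a single $\varphi\in I$ generates the left ideal $I\otimes\mathbb{Q}$ of $\End(A)\otimes\mathbb{Q}$.

Suppose that $I_i=I$. Then $\varphi(W_i)$ is a point of $T(k)$. The endomorphism $\varphi_i$ given by Lemma \ref{lem:lift} kills $w_i$ and so lies in $I$. Hence a positive multiple of $\varphi_i$ lies in $\End(A)\varphi$, and $(\ker\varphi)^0\subset(\ker\varphi_i)^0=B_i$. Thus $\varphi$ satisfies \eqref{eq:adapted} for $W_i$ for infinitely many $i$, contrary to the choice of the sequence.
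\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The algebraically closed field $K$ is again arbitrary. Let $V$ be a subvariety of $A$ of dimension at most $m$. We induct on $\dim V$, the case of a point being clear. A subvariety that is optimal for $V$ is optimal for every subvariety of $V$ that contains it. By induction, each proper closed subset of $V$ therefore contains only finitely many subvarieties that are optimal for $V$ and have defect at most $d$.

Suppose that $V$ contains infinitely many. By Theorem \ref{thm:structure}, an infinite set $\Sigma$ of them satisfies \eqref{eq:adapted} with the same $\varphi$. Their union is dense in $V$, so $\varphi(V)$ is the closure of a subset of $T(k)$. Hence $\varphi(V)=Y_K$ for a subvariety $Y$ of $T$ of dimension at most $m$. Put $h=\dim\ker\varphi$ and $e=\dim V-\dim Y$, so that $e\leq h$. The restriction $f\colon V\to Y_K$ of $\varphi$ is flat of relative dimension $e$ over a dense open subset of $Y_K$. After removing finitely many members of $\Sigma$, we may assume that all of them map into this subset.

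Let $W\in\Sigma$ and write $\varphi(W)=\{y\}$ with $y\in Y(k)$. By \eqref{eq:adapted}, an irreducible component of $f^{-1}(y)$ that contains $W$ lies in $\langle W\rangle$, so it equals $W$ by optimality. Thus $\dim W=e$, and each $y$ comes from only finitely many $W$. Again by \eqref{eq:adapted}, the special subvariety $\varphi(\langle W\rangle)$ has dimension $\dim\langle W\rangle-h$. It contains $y$, and defects in $T$ can be computed in $A$, so
\begin{equation}\label{eq:defect}
\delta(\{y\})\leq\delta(W)+e-h\leq d.
\end{equation}

We claim that $\{y\}$ is optimal for $Y$. Let $Y'\subset Y$ be a subvariety through $y$ with $\delta(Y')\leq\delta(\{y\})$, and let $U$ be an irreducible component of $f^{-1}(Y'_K)$ that contains $W$. By flatness, $\dim U=\dim Y'+e$. The components of $\varphi^{-1}(\langle Y'\rangle_K)$ are special of dimension at most $\dim\langle Y'\rangle+h$, and one of them contains $U$. Together with \eqref{eq:defect}, this gives
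\[
\delta(U)\leq\delta(Y')+h-e\leq\delta(W).
\]
So $U=W$ and $\dim Y'=0$, which proves the claim.

We have found infinitely many points of defect at most $d$ that are optimal for $Y$. This contradicts the hypothesis on $T$. \qed

\begin{thebibliography}{BCFN21}

\bibitem[Ax71]{Ax} J. Ax, \emph{On Schanuel's conjectures}, Ann. of Math. (2) \textbf{93} (1971), 252--268.

\bibitem[BU24]{BU} G. Baldi and D. Urbanik, \emph{Effective atypical intersections and applications to orbit closures}, arXiv:2406.16628.

\bibitem[BD21]{BD2} F. Barroero and G. A. Dill, \emph{Distinguished categories and the Zilber-Pink conjecture}, arXiv:2103.07422.

\bibitem[BD22]{BD} F. Barroero and G. A. Dill, \emph{On the Zilber-Pink conjecture for complex abelian varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{55} (2022), 261--282; arXiv:1909.01271.

\bibitem[BP10]{BP} D. Bertrand and A. Pillay, \emph{A Lindemann-Weierstrass theorem for semi-abelian varieties over function fields}, J. Amer. Math. Soc. \textbf{23} (2010), 491--533.

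\bibitem[BCFN21]{BCFN} D. Bl\'azquez-Sanz, G. Casale, J. Freitag, and J. Nagloo, \emph{A differential approach to Ax-Schanuel, I}, arXiv:2102.03384.

\bibitem[BMZ99]{BMZ99} E. Bombieri, D. Masser, and U. Zannier, \emph{Intersecting a curve with algebraic subgroups of multiplicative groups}, Internat. Math. Res. Notices (1999), no. 20, 1119--1140.

\bibitem[BMZ08]{BMZ08} E. Bombieri, D. Masser, and U. Zannier, \emph{On unlikely intersections of complex varieties with tori}, Acta Arith. \textbf{133} (2008), 309--323.

\bibitem[Bui92]{Buium} A. Buium, \emph{Differential algebraic groups of finite dimension}, Lecture Notes in Math. 1506, Springer, 1992.

\bibitem[Col98]{Coleman} R. F. Coleman, \emph{Duality for the de Rham cohomology of an abelian scheme}, Ann. Inst. Fourier \textbf{48} (1998), 1379--1393.

\bibitem[Con06]{Conrad} B. Conrad, \emph{Chow's $K/k$-image and $K/k$-trace, and the Lang-N\'eron theorem}, Enseign. Math. (2) \textbf{52} (2006), 37--108.

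\bibitem[DO26]{DO} G. A. Dill and N. Ottolini, \emph{On the Zilber-Pink conjecture for complex semiabelian varieties}, arXiv:2612.22379.

\bibitem[DS84]{vdDS} L. van den Dries and K. Schmidt, \emph{Bounds in the theory of polynomial rings over fields. A nonstandard approach}, Invent. Math. \textbf{76} (1984), 77--91.

\bibitem[FM22]{FM} T. J. Fonseca and N. Matthes, \emph{A note on the Gauss-Manin connection for abelian schemes}, arXiv:2201.06402.

\bibitem[Gao20]{Gao} Z. Gao, \emph{Mixed Ax-Schanuel for the universal abelian varieties and some applications}, Compos. Math. \textbf{156} (2020), 2263--2297.

\bibitem[HP16]{HP} P. Habegger and J. Pila, \emph{O-minimality and certain atypical intersections}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{49} (2016), 813--858.

\bibitem[KL24]{KL} B. Kahn and L. Liu, \emph{A specialisation theorem for Lang-N\'eron groups}, arXiv:2405.06114.

\bibitem[Kir09]{Kirby} J. Kirby, \emph{The theory of the exponential differential equations of semiabelian varieties}, Selecta Math. (N.S.) \textbf{15} (2009), 445--486.

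\bibitem[MM74]{MM} B. Mazur and W. Messing, \emph{Universal extensions and one dimensional crystalline cohomology}, Lecture Notes in Math. 370, Springer, 1974.

\bibitem[Mum70]{Mumford} D. Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[N\'er52]{Neron} A. N\'eron, \emph{Probl\`emes arithm\'etiques et g\'eom\'etriques rattach\'es \`a la notion de rang d'une courbe alg\'ebrique dans un corps}, Bull. Soc. Math. France \textbf{80} (1952), 101--166.

\bibitem[Ope26]{OpenAI} OpenAI, \emph{The abelian Zilber-Pink conjecture}, preprint, 24 September 2026, \url{https://github.com/openai/math}.

\bibitem[PS21]{PS} J. Pila and T. Scanlon, \emph{Effective transcendental Zilber-Pink for variations of Hodge structures}, arXiv:2105.05845.

\bibitem[Pin05]{Pink} R. Pink, \emph{A common generalization of the conjectures of Andr\'e-Oort, Manin-Mumford, and Mordell-Lang}, preprint, 2005.

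\bibitem[R\'em09]{Remond} G. R\'emond, \emph{Intersection de sous-groupes et de sous-vari\'et\'es. III}, Comment. Math. Helv. \textbf{84} (2009), 835--863.

\bibitem[Ver76]{Verdier} J.-L. Verdier, \emph{Stratifications de Whitney et th\'eor\`eme de Bertini-Sard}, Invent. Math. \textbf{36} (1976), 295--312.

\bibitem[Zil02]{Zilber} B. Zilber, \emph{Exponential sums equations and the Schanuel conjecture}, J. London Math. Soc. (2) \textbf{65} (2002), 27--44.

\end{thebibliography}

\end{document}
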